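\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Thom polynomials by Lagrange interpolation]{Thom polynomials of contact singularities by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Localization Formula of Feh\'er and Rim\'anyi writes the Thom polynomial of any contact singularity as a sum over monomial ideals. It was obtained from a partial resolution, the equivariant Gysin map and the Atiyah--Bott--Berline--Vergne theorem. We prove it in full generality without these tools. The Thom polynomial is a leading coefficient of the Thom polynomial of the same singularity with a larger target, and the latter is found by counting roots and applying Lagrange interpolation.
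\end{abstract}

\maketitle

\section{Introduction}

Let $f:N^n\to P^p$ be a sufficiently transversal holomorphic map. The closure of the locus where $f$ has a prescribed singularity represents a cohomology class in $N$. This class is given by a universal polynomial in the Chern classes of $TN$ and $f^*TP$, the Thom polynomial of the singularity. Recent surveys are \cite{Ohm,Rim24}.

The contact singularity of a jet $g$ is the ideal $I_g$ generated by its coordinate functions, taken up to reparametrization of the source. Two varieties are therefore attached to $g$: the closure of its contact class in the space of jets, and the closure $Y$ of the orbit of $I_g$ in a Grassmannian. The main result of Feh\'er and Rim\'anyi's paper \cite{FR12}, the Localization Formula \cite[Theorem 6.1]{FR12}, expresses the equivariant class of the first variety through the restrictions of the class of the second to monomial ideals.

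Their proof follows a method of B\'erczi and Szenes \cite{BS}. They form Damon's correspondence variety over $Y$ \cite{Dam} and show that it is birational to the closure of the contact class. This makes the Thom polynomial a Gysin image, which they evaluate by extending the Atiyah--Bott--Berline--Vergne theorem \cite{AB,BV} to vector bundles over a singular base. Kazarian's later residue formula \cite{Kaz} also rests on a partial resolution and its Gysin map.

In this paper we prove the Localization Formula (Theorem \ref{lf}) with no resolution, no push-forward and no localization theorem. Let $r$ be the dimension and $m$ the codimension of $I_g$. Write $\Tp_q$ for the Thom polynomial of the same singularity with a $q$-dimensional target, viewed as a polynomial in the $q$ Chern roots of the target. We show that $\Tp_{r+p}$ has degree at most $m$ in each variable, and has both $\Tp_r$ and $\Tp_p$ as leading coefficients. If the weights of $r$ distinct monomials are substituted for $r$ of its variables, then $m$ roots in each remaining variable are visible, and the leading coefficient is a restriction of $[Y]$. So these values of $\Tp_{r+p}$ are known. Lagrange interpolation gives $\Tp_{r+p}$, and with it $\Tp_p$.

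The ingredients have precedents. Evaluating a Thom polynomial at jets with torus symmetry is Rim\'anyi's method of restriction equations \cite{Rim01}. Bounding the degree in one Chern root by a support argument is due to Feh\'er and Rim\'anyi \cite[Theorem 2.1]{FR07}; see also \cite[Theorem 7.4]{FNR}. Knutson and Zinn-Justin \cite{KZJ} relate the leading form of a multidegree to a projection. The interpolation formula is that of Chen and Louck \cite{CL}, and its relation to localization on Grassmannians is discussed by Hiep \cite{Hie}. The closest earlier argument is that of Berget and Fink \cite[Theorem 3.5]{BF}. They combine the degree bound with matrix Schubert varieties to lift the class of a subvariety of the Grassmannian to the space of matrices, which in our setting determines $\Tp_r$ from $[Y]$. Our contribution is the passage through $\Tp_{r+p}$, which turns these ideas into a direct proof for every $p$. We assume none of the results mentioned in this paragraph.

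\subsection{The plan of the paper}
Section \ref{sec:setup} contains the definitions and the standard facts behind them. In Section \ref{sec:target} we find the leading coefficient of $\Tp_q$, and in Section \ref{sec:values} its values at monomial jets. The Localization Formula follows in Section \ref{sec:lf}.

Varieties are complex, and cohomology has rational coefficients.

\section{Contact classes and their Thom polynomials}\label{sec:setup}

\subsection{Jets and ideals}
Fix $n,k\geq1$. Let $\OO=\C[x_1,\dots,x_n]/(x_1,\dots,x_n)^{k+1}$, and let $V=J^k(n)$ be its maximal ideal. By a \emph{monomial} we mean one of degree between $1$ and $k$, so the monomials form a basis of $V$. The space of $k$-jets of germs $(\C^n,0)\to(\C^q,0)$ is $J^k(n,q)=V^q$. The ideal $I_h\subset V$ of a jet $h\in V^q$ is the image of the linear map
\begin{equation}\label{eq:rank}
\OO^q\to V,\qquad (a_1,\dots,a_q)\mapsto a_1h_1+\dots+a_qh_q.
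\end{equation}
In particular, an upper bound on $\dim I_h$ is a closed condition on $h$.

The group $\R$ of $k$-jets of invertible germs $(\C^n,0)\to(\C^n,0)$ acts on $V$ and on its ideals. The contact group $\K=\R\ltimes\GL(q,\OO)$ is a connected algebraic group acting on $V^q$. Its orbits are the \emph{contact classes}. As in \cite{FR12}, we use Mather's equivalent definition \cite{Mat}:
\[ \K h=\{f\in V^q: I_f\in\R I_h\}. \]
Being an orbit, a contact class is smooth, irreducible and open in its closure.

\subsection{Equivariant classes}\label{sec:classes}
Let a torus $T$ act on a smooth variety $M$, and let $X\subset M$ be a closed irreducible invariant subvariety of codimension $c$. We recall how the class of $X$ is defined; see \cite[Appendix B]{Ful}, and \cite{AF} for the equivariant version. One has
\begin{equation}\label{eq:purity}
H^i_T(M,M\setminus X)=0\ \text{ for } i<2c,\qquad H^{2c}_T(M,M\setminus X)=\Q\,u_X,
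\end{equation}
where $u_X$ restricts along the smooth part of $X$ to the Thom class of the normal bundle. The class $[X]=[X\subset M]\in H_T^{2c}(M)$ is the image of $u_X$. It vanishes on $M\setminus X$, and $\pi^*[X]=[\pi^{-1}X]$ for an equivariant submersion $\pi$. If $X$ is a linear subspace of a representation $M$, then $[X]$ is the Euler class $e(M/X)$, the product of the weights of $M/X$.

\subsection{Thom polynomials in Chern roots}
The diagonal torus $T(n)\times T(q)$ of $\GL(n)\times\GL(q)\subset\K$ acts on $V^q$. The \emph{Thom polynomial} of $h\in V^q$ is
\[ \Tp(h)=[\,\overline{\K h}\subset V^q]\in\Q[\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_q]. \]
This is the $\GL(n)\times\GL(q)$-equivariant class written in Chern roots, so it is symmetric in the $\beta_j$. For a monomial $s=x_1^{a_1}\cdots x_n^{a_n}$ put $w(s)=\sum a_i\alpha_i$. These linear forms are distinct. The monomial $s$, placed in the $j$th coordinate of $V^q$, has weight $\beta_j-w(s)$.

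From now on we fix $p\geq 1$ and an arbitrary jet $g\in V^p$, and put
\[ r=\dim I_g,\qquad m=\dim V-r,\qquad Y=\overline{\R I_g}\subset\gr^m, \]
where $\gr^m$ is the Grassmannian of subspaces of codimension $m$ in $V$.

The $T(n)$-fixed points of $\gr^m$ are the subspaces $I$ spanned by $r$ distinct monomials $t_1,\dots,t_r$. For such an $I$ we write
\[ w_I=\big(w(t_1),\dots,w(t_r)\big),\qquad \chi_I(z)=\prod_{s\notin I}\big(z-w(s)\big), \]
where $s$ runs over monomials. Thus $\chi_I$ is monic of degree $m$. Let $C_I=I\otimes\C^p\subset V^p$. Multiplying the weights of $V^p/C_I$, and those of $T_I\gr^m=\Hom(I,V/I)$, we get
\begin{equation}\label{eq:euler}
[C_I\subset V^p]=\prod_{j=1}^p\chi_I(\beta_j),\qquad e(T_I\gr^m)=\prod_{i=1}^r\chi_I\big(w(t_i)\big).
\end{equation}

\section{Dependence on the target dimension}\label{sec:target}

We begin with a general lemma. It sharpens the degree bound of \cite[Theorem 2.1]{FR07} when the general fiber is linear.

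\begin{lemma}\label{lead}
Let $A$ and $B$ be representations of a torus $T$. Let a further factor $\C^*$ act trivially on $A$ and by scalars, with weight $\beta$, on $B$. Let $X\subset A$ and $Z\subset X\times B$ be closed irreducible invariant subvarieties. Suppose that over a nonempty Zariski open set $X^\circ\subset X$ the variety $Z$ is a vector subbundle of $X^\circ\times B$ of corank $m$. Then
\[ [Z\subset A\times B]=[X\subset A]\,\beta^m+(\text{terms of lower degree in }\beta). \]
\end{lemma}

\begin{proof}
Let $c=\codim X$, so that $\codim Z=c+m$. Since $Z\subset X\times B$, the class $u_Z$ maps to an element $\zeta$ of degree $2(c+m)$ in
\[ H^*_{T\times\C^*}\big(A\times B,(A\setminus X)\times B\big)=H^*_T(A,A\setminus X)[\beta]. \]
The equality holds because $B$ is contractible and $\C^*$ acts trivially on $A$. By \eqref{eq:purity}, we have $\zeta=d\,u_X\beta^m+(\text{lower powers of }\beta)$ for some $d\in\Q$. It remains to show that $d=1$.

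Choose a smooth point $x\in X^\circ$ and a small $c$-dimensional complex ball $D\subset A$ that meets $X$ only at $x$, transversally. Then $D\times B$ meets $Z$ in $\{x\}\times Z_x$, transversally and at smooth points of $Z$. Forget the action of $T$ and restrict to $D\times B$. Thom classes restrict to Thom classes, so $u_X$ becomes the generator $u_x$ of $H^{2c}(D,D\setminus x)$, and $\zeta$ becomes $u_x\cdot e(B/Z_x)=u_x\beta^m$. Hence $d=1$.
\end{proof}

Call $q$ \emph{admissible} if the ideal $I_g$ can be generated by $q$ elements. Every $q\geq\min(p,r)$ is admissible. For admissible $q$ the set
\[ \eta_q^\circ=\{h\in V^q:I_h\in\R I_g\} \]
is a contact class. Let $\eta_q$ be its closure, and write $\Tp_q(\beta_1,\dots,\beta_q)=[\eta_q]$, suppressing the $\alpha_i$. Thus $\Tp_p=\Tp(g)$. By \eqref{eq:rank},
\begin{equation}\label{eq:small}
\dim I_h\leq r\qquad\text{for all } h\in\eta_q.
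\end{equation}

\begin{proposition}\label{top}
Let $q$ be admissible and $l\geq1$. Then $\Tp_{q+l}$ has degree at most $m$ in each $\beta_j$. For any $l$ of these variables, the coefficient of the product of their $m$th powers is $\Tp_q$ of the other $q$ variables.
\end{proposition}

\begin{proof}
By symmetry and induction it is enough to treat $l=1$ and the variable $\beta_{q+1}$. The map \eqref{eq:rank} has constant rank $r$ on $\eta_q^\circ$, so
\[ E=\{(h,v):h\in\eta_q^\circ,\ v\in I_h\} \]
is a subbundle of $\eta^\circ_q\times V$ of corank $m$. It is also the subset of $\eta_{q+1}^\circ$ defined by the open condition $\dim I_h\geq r$. Hence $E$ is dense in $\eta_{q+1}$, and so $\eta_{q+1}\subset\eta_q\times V$. By \eqref{eq:small}, every point of $\eta_{q+1}$ over $\eta_q^\circ$ lies in $E$. Now apply Lemma \ref{lead} to $X=\eta_q$ and $Z=\eta_{q+1}$.
\end{proof}

\section{Values at monomial jets}\label{sec:values}

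Let $s_1,\dots,s_j$ be monomials. The jet $h=(s_1,\dots,s_j,0,\dots,0)\in V^q$ is fixed by the subtorus of $T(n)\times T(q)$ on which $\beta_i=w(s_i)$ for $i\leq j$. Restricting $[\eta_q]$ to this subtorus and to the point $h$ gives
\begin{equation}\label{eq:restrict}
[\eta_q]|_h=\Tp_q\big(w(s_1),\dots,w(s_j),\beta_{j+1},\dots,\beta_q\big).
\end{equation}
This is zero if $h\notin\eta_q$.

\begin{proposition}\label{values}
For every fixed point $I\in\gr^m$,
\begin{enumerate}
\item[(a)] $\Tp_r(w_I)=[Y]|_I$;
\item[(b)] $\Tp_{r+p}(w_I,\beta_1,\dots,\beta_p)=[Y]|_I\cdot\prod_{j=1}^p\chi_I(\beta_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t_1,\dots,t_r$ be the monomials spanning $I$.

(a) Let $U\subset V^r$ be the open set of linearly independent $r$-tuples, and let $\pi:U\to\gr^m$ be the bundle map sending a tuple to its span. For $h\in U$, if either $I_h$ or $\pi(h)$ is an ideal of dimension $r$, then the two are equal. So $\eta_r^\circ\cap U=\pi^{-1}(\R I_g)$, and taking closures in $U$ gives $\eta_r\cap U=\pi^{-1}Y$. Therefore $[\eta_r]|_U=\pi^*[Y]$. Restrict this equality to $h=(t_1,\dots,t_r)$ and use \eqref{eq:restrict}.

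(b) Let $s\notin I$ be a monomial. The ideal of the jet $(t_1,\dots,t_r,s,0,\dots,0)$ has dimension greater than $r$, so by \eqref{eq:small} this jet is not in $\eta_{r+p}$. By \eqref{eq:restrict}, the left side of (b) vanishes at $\beta_1=w(s)$. By symmetry it is divisible by all the distinct linear forms $\beta_j-w(s)$, and hence by $\prod_j\chi_I(\beta_j)$. By the degree bound of Proposition \ref{top}, the quotient does not involve the $\beta_j$. So the quotient is the coefficient of $(\beta_1\cdots\beta_p)^m$, which is $\Tp_r(w_I)$ by the same proposition. Now use (a).
\end{proof}

\section{The Localization Formula}\label{sec:lf}

The values in Proposition \ref{values}(b) determine $\Tp_{r+p}$, by the symmetric form of Lagrange interpolation \cite{CL}. We include its proof.

\begin{lemma}\label{lagrange}
Let $W$ be a set of $r+m$ elements of a field $L$. For an $r$-element subset $S\subset W$ put $\chi_S(z)=\prod_{w\in W\setminus S}(z-w)$. If $f\in L[z_1,\dots,z_r]$ is symmetric and has degree at most $m$ in each variable, then
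\[ f(z_1,\dots,z_r)=\sum_{S}f(S)\,\frac{\prod_{i=1}^r\chi_S(z_i)}{\prod_{w\in S}\chi_S(w)}. \]
\end{lemma}

\begin{proof}
Such polynomials form a vector space of dimension $\binom{r+m}{r}$, as one sees by counting monomial symmetric polynomials. The $\binom{r+m}{r}$ fractions on the right lie in this space. The one indexed by $S$ takes the value $1$ at $S$ and $0$ at every other $r$-element subset of $W$. So the fractions form a basis, and the coordinates of $f$ in it are the values $f(S)$.
\end{proof}

\begin{theorem}[Localization Formula, {\cite[Theorem 6.1]{FR12}}]\label{lf}
Let $g\in J^k(n,p)$ be any jet, let $m$ be the codimension of $I_g$ in $J^k(n)$, and let $F$ be the set of monomial ideals in $\gr^m$. Then
\[ \Tp(g)=\sum_{I\in F}\frac{[C_I\subset J^k(n,p)]\cdot[\,\overline{\R I_g}\subset\gr^m]|_I}{e(T_I\gr^m)}. \]
\end{theorem}

\begin{proof}
Let $L=\Q(\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_p)$, and let $W$ be the set of all $w(s)$. By Proposition \ref{top}, Lemma \ref{lagrange} applies to $\Tp_{r+p}$ as a polynomial in its first $r$ variables. Together with Proposition \ref{values}(b) and \eqref{eq:euler} it gives
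\[ \Tp_{r+p}(z_1,\dots,z_r,\beta_1,\dots,\beta_p)=\sum_I\frac{[C_I]\cdot[Y]|_I}{e(T_I\gr^m)}\prod_{i=1}^r\chi_I(z_i), \]
where $I$ runs over all fixed points of $\gr^m$. Take the coefficient of $(z_1\cdots z_r)^m$. On the left it is $\Tp_p=\Tp(g)$, by Proposition \ref{top}. In each product $\prod_i\chi_I(z_i)$ it is $1$. Finally, being an ideal is a closed condition on $\gr^m$. So a fixed point $I\notin F$ lies outside $Y$, and its term is zero.
\end{proof}

\subsection{An example}
Let $k=1$, so that $g$ is a linear map of rank $r$. Then $Y=\gr^m$ and $[Y]=1$, and we obtain the Giambelli--Thom--Porteous class in Chern roots:
\[ \Tp(g)=\sum_{\substack{S\subset\{1,\dots,n\}\\|S|=r}}\ \prod_{i\notin S}\frac{\prod_{j=1}^p(\beta_j-\alpha_i)}{\prod_{l\in S}(\alpha_l-\alpha_i)}. \]
For $n=p=2$ and $r=1$ the two terms add up to $\beta_1+\beta_2-\alpha_1-\alpha_2$, the class of the hypersurface $\det=0$.

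\section{Final remarks}

The argument reverses the order of deduction in \cite{FR12}. There the leading coefficient of $\Tp_{q+1}$ is read off from the Localization Formula \cite[\S7.3]{FR12}, and so are the values of Thom polynomials at monomial jets \cite[\S8.1]{FR12}. Here Propositions \ref{top} and \ref{values} come directly from the definition of the equivariant class, and the formula is their consequence. In particular, the Chern root form of $d$-stability, which underlies the existence of Thom series, needs only Section \ref{sec:target}.

We used neither $n\leq p$ nor finite determinacy of $g$, and nothing about the singularities of $Y$. Those singularities are recorded in the factors $[Y]|_I$, whose computation remains the hard part of any application of the formula.

\begin{thebibliography}{FNR12}

\bibitem[AB84]{AB} M.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

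\bibitem[AF24]{AF} D.~Anderson and W.~Fulton, \emph{Equivariant cohomology in algebraic geometry}, Cambridge University Press, 2024.

\bibitem[BF17]{BF} A.~Berget and A.~Fink, \emph{Equivariant Chow classes of matrix orbit closures}, Transform. Groups 22 (2017); arXiv:1507.05054.

\bibitem[BS12]{BS} G.~B\'erczi and A.~Szenes, \emph{Thom polynomials of Morin singularities}, Ann. of Math. 175 (2012), 567--629.

\bibitem[BV82]{BV} N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris 295 (1982), 539--541.

\bibitem[CL96]{CL} W.~Y.~C.~Chen and J.~D.~Louck, \emph{Interpolation for symmetric functions}, Adv. Math. 117 (1996), 147--156.

\bibitem[Dam72]{Dam} J.~Damon, \emph{Thom polynomials for contact class singularities}, Ph.D. thesis, Harvard University, 1972.

\bibitem[FNR12]{FNR} L.~M.~Feh\'er, A.~N\'emethi and R.~Rim\'anyi, \emph{Equivariant classes of matrix matroid varieties}, Comment. Math. Helv. 87 (2012), 861--889.

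\bibitem[FR07]{FR07} L.~M.~Feh\'er and R.~Rim\'anyi, \emph{On the structure of Thom polynomials of singularities}, Bull. Lond. Math. Soc. 39 (2007), 541--549.

\bibitem[FR12]{FR12} L.~M.~Feh\'er and R.~Rim\'anyi, \emph{Thom series of contact singularities}, Ann. of Math. 176 (2012), 1381--1426; arXiv:0809.2925.

\bibitem[Ful97]{Ful} W.~Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[Hie16]{Hie} D.~T.~Hiep, \emph{Identities involving (doubly) symmetric polynomials and integrals over Grassmannians}, arXiv:1607.04850.

\bibitem[Kaz17]{Kaz} M.~Kazarian, \emph{Non-associative Hilbert scheme and Thom polynomials}, arXiv:1712.09270.

\bibitem[KZJ10]{KZJ} A.~Knutson and P.~Zinn-Justin, \emph{The Brauer loop scheme and orbital varieties}, arXiv:1001.3335.

\bibitem[Mat69]{Mat} J.~N.~Mather, \emph{Stability of $C^\infty$ mappings, IV: Classification of stable germs by $\mathbf R$-algebras}, Publ. Math. IH\'ES 37 (1969), 223--248.

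\bibitem[Ohm25]{Ohm} T.~Ohmoto, \emph{Thom polynomials for singularities of maps}, arXiv:2502.16727.

\bibitem[Rim01]{Rim01} R.~Rim\'anyi, \emph{Thom polynomials, symmetries and incidences of singularities}, Invent. Math. 143 (2001), 499--521.

\bibitem[Rim24]{Rim24} R.~Rim\'anyi, \emph{Thom polynomials. A primer}, arXiv:2407.13883.

\end{thebibliography}

\end{document}
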